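\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}

\title{Representation, Efficiency, and Monotonicity Are Incompatible in Approval-Based Committee Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that no approval-based committee rule satisfies justified representation, Pareto optimality, and committee monotonicity. These are among the most basic requirements in the field, and each pair of them is met by a classical rule. The impossibility already holds when voters approve parties. Hence every efficient and minimally proportional method of approval-based apportionment suffers from the Alabama paradox.

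The proof is a short exchange argument on an explicit election with 440 voters. Larger versions of this election show that the conflict survives when the quota is raised by any factor below $7/6$, and that a rule can be forced to unseat almost a sixth of a committee when the number of seats grows. A second construction rules out even weak Pareto optimality if \emph{extended} justified representation is required. It tolerates errors linear in the committee size, so committee monotone rules cannot approximate the core arbitrarily well.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an approval-based committee election, $n$ voters each approve some candidates, and a rule selects $k$ winners. A voter's utility is the number of winners she approves. Three requirements are routinely used to compare such rules \citep{LS23}.
\begin{itemize}
\item \emph{Justified representation} (JR): if $n/k$ voters approve a common candidate, then at least one of them approves a winner. This is the weakest of the standard proportionality axioms \citep{ABC17}.
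\item \emph{Pareto optimality}: no committee of the same size is better for some voter and worse for none.
\item \emph{Committee monotonicity}: when a seat is added, all previous winners keep their seats.
\end{itemize}
The third requirement excludes the Alabama paradox. It is indispensable when the number of seats is not known in advance, as with a ranked list that each reader cuts off at a different point.

Any two of the three can be had. Approval Voting is Pareto optimal and monotone, the sequential Phragm\'en rule is monotone and satisfies JR, and Proportional Approval Voting satisfies JR and is Pareto optimal \citep{LS23}. Recently, \citet{BGP26} showed that representation and efficiency go together even at the top of the hierarchy of proportionality axioms: their harmonic entropy rule selects Pareto optimal committees in the core. They suggest turning to the question of which further requirements can be imposed on such committees. Committee monotonicity is a natural first choice. In ordinary apportionment, where each voter supports a single party, it causes no difficulty, because the D'Hondt method has all three properties.

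We show that with approval ballots, the three requirements cannot be met together. There is a profile with 440 voters in which no JR committee of size 21 is contained in a Pareto optimal JR committee of size 440 (Theorem~\ref{thm:main}). Thus, an efficient rule that produces a ranking must fail JR, and with it every stronger axiom, from proportional justified representation to the core. The profile is a party-approval profile, so the conflict has nothing to do with a shortage of suitable candidates.

The argument uses JR in two different ways. At the smaller size, seats are scarce, and JR forces the committee to cover almost every voter exactly once. In our election this requires candidates that are slightly less popular than the best ones, since the best ones overlap. Such a committee can still be Pareto optimal. At the larger size, JR protects a few individual voters and thereby forces additional popular candidates into the committee. We arrange that \emph{whichever} of these is chosen, it can be combined with the earlier winners and traded for a Pareto improvement. A classical system of ten triples on six points has exactly this property.

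The conflict is robust. It persists if only groups of size $\alpha n/k$ are protected, for any $\alpha<7/6$, and it can force a constant fraction of the winners to be replaced (Theorem~\ref{thm:robust}). On the other hand, in party-approval elections it disappears for some $\alpha=O(\log k)$ (Proposition~\ref{prop:log}).

One might also try to weaken efficiency, and exclude only those alternatives that \emph{every} voter strictly prefers. We show that this does not help a rule that satisfies extended justified representation (EJR), even if both axioms are relaxed by a small constant fraction of the committee size (Theorem~\ref{thm:weak}). It follows that there is a constant $\gamma>1$ such that no committee monotone rule approximates the core within a factor $\gamma$ (Corollary~\ref{cor:core}).

All our impossibilities use some form of efficiency. We do not settle the well-known question of whether EJR alone is compatible with committee monotonicity. Our results show that a rule achieving this would sometimes have to select a committee that all voters would gladly replace.

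\paragraph{Related Work.}
Monotonicity in the number of seats is a classical theme in apportionment \citep{BY82}. It was studied for committee rules by \citet{EFSS17}, and it underlies the proportional rankings of \citet{SLB17}. For party-approval elections, \citet{BGPSW24} give a committee monotone rule that satisfies EJR, and they record that the general case is open. By Theorem~\ref{thm:main}, their positive result cannot be extended to include Pareto optimality. For ranked ballots, \citet{ALPPR24} show that committee monotonicity is compatible with proportionality for solid coalitions but not with Rank-JR. The latter axiom imposes JR on several different approval profiles at once, so that impossibility does not carry over to approval ballots.

The closest earlier results concern \emph{fractional} Pareto optimality, which also excludes domination by fractional committees. \citet{BBFGO26} show that this notion is well behaved with respect to adding seats, whereas a Pareto optimal committee need not have a Pareto optimal extension; see also \citet{Sch26}. This does not by itself prevent a rule from choosing committees that do extend. \citet[Theorem~1]{JLT26} show that JR is incompatible with fractional Pareto optimality, and \citet{PVY26} study representative committees that are approximately efficient. The tension between JR and fractional efficiency is also present in our election. However, ordinary Pareto optimality is compatible with JR at every single size. The new step is to make a fractional improvement at one size turn into an integral improvement at another, regardless of how the additional seats are filled.

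\paragraph{Outline.}
Section~\ref{sec:election} describes the election, and Section~\ref{sec:main} proves the impossibility theorem. Section~\ref{sec:approx} treats approximate representation and approximate monotonicity. Section~\ref{sec:weak} turns to weak Pareto optimality and the core.

\section{Preliminaries}

Write $[t]=\{1,\dots,t\}$. A \emph{profile} consists of a set $N$ of $n$ voters, a finite set $C$ of candidates, and a non-empty approval set $A_i\subseteq C$ for each voter $i$. The \emph{supporters} of a candidate $c$ are $N_c=\{i: c\in A_i\}$. For $W\subseteq C$, let $u_i(W)=|A_i\cap W|$. A \emph{rule} assigns to each profile and each $k\le |C|$ a committee $W_k\subseteq C$ of size $k$. It is \emph{committee monotone} if $W_k\subseteq W_{k+1}$ for all profiles and all $k<|C|$.

Let $W$ be a committee of size $k$ and let $\alpha\ge1$. We say that $W$ satisfies \emph{$\alpha$-JR} if every candidate has fewer than $\alpha n/k$ supporters $i$ with $u_i(W)=0$. The case $\alpha=1$ is JR. The committee $W$ is \emph{Pareto optimal} if there is no committee $W'$ of size $k$ with $u_i(W')\ge u_i(W)$ for all voters and $u_i(W')>u_i(W)$ for at least one.

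A \emph{party} is a set of candidates with identical supporters. In a \emph{party-approval} profile, the candidates are divided into parties, each of which has enough members to fill all seats at every committee size under consideration \citep{BGPSW24}. In such a profile, any distribution of the seats among the parties is realized by some committee.

\section{The Election}\label{sec:election}

\subsection{Ten Triples}

We need a family of sets that contains no partition of the ground set, but that can imitate a partition once any one of its members is added. We use the faces of the six-vertex triangulation of the projective plane,
\[
\mathcal T=\{123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246\},
\]
viewed as subsets of $[6]$. Let $\one_T$ denote the indicator vector of $T\subseteq[6]$.

\begin{lemma}\label{lem:triples}
\begin{enumerate}
\item[(a)] Any two members of $\mathcal T$ intersect.
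\item[(b)] For every $T\in\mathcal T$, there are $T_1,T_2,T_3\in\mathcal T$ with
\begin{equation}\label{eq:exchange}
\one_{T_1}+\one_{T_2}+\one_{T_3}=\one_{[6]}+\one_T.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Disjoint triples in $[6]$ are complementary, so one of them contains $1$. The complements of the five members containing $1$ are $456$, $256$, $236$, $234$, and $345$. None of them lies in $\mathcal T$.

(b) By inspection, each pair of points lies in exactly two members of $\mathcal T$, and each point lies in exactly five. For each of the three pairs in $T$, take the other member of $\mathcal T$ containing it. This gives $T_1,T_2,T_3$, which are precisely the members meeting $T$ in two points. Each point of $T$ lies in exactly two of them.

Now let $x\notin T$. Counting the pairs $\{x,y\}$ with $y\in T$ shows that the sum of $|T'\cap T|$ over the five members $T'\ni x$ equals $6$. By (a), every term is at least $1$. So exactly one term equals $2$, which means that $x$ lies in exactly one of $T_1,T_2,T_3$.
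\end{proof}

For example, for $T=123$ the three triples are $126$, $134$, and $235$.

\subsection{Voters and Parties}

\begin{definition}
For integers $g\ge3$ and $w\ge1$, the party-approval profile $E(g,w)$ has $g$ \emph{districts}. Each district consists of two \emph{special voters} and six \emph{blocs} of $w$ voters each, with the blocs labeled by $[6]$. Thus, $n=6gw+2g$. There are two kinds of parties.
\begin{itemize}
\item For every set of three blocs, not necessarily from the same district, there is a \emph{plain} party supported by exactly these blocs.
\item For every district, every $T\in\mathcal T$, and each of the two special voters of the district, there is a \emph{marked} party of that district. It is supported by that special voter and by the three blocs of the district with labels in $T$.
\end{itemize}
\end{definition}

We call a candidate plain or marked according to its party. Every candidate is approved by exactly three blocs, and a marked candidate is approved by one special voter in addition.

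All voters in a bloc $a$ have the same utility, which we denote by $u_a(\cdot)$. The following quantity measures how far a set of candidates is from covering every bloc exactly once.

\begin{definition}
The \emph{defect} of $X\subseteq C$ in district $j$ is $D_j(X)=\sum_a |u_a(X)-1|$, where $a$ ranges over the six blocs of the district. The total defect is $D(X)=\sum_{j\in[g]}D_j(X)$.
\end{definition}

By Lemma~\ref{lem:triples}(a), any two marked candidates of the same district share a bloc. Therefore,
\begin{equation}\label{eq:onemarked}
D_j(X)=0\quad\Longrightarrow\quad X\text{ contains at most one marked candidate of district }j.
\end{equation}

\section{The Impossibility Theorem}\label{sec:main}

We show that a small committee satisfying JR has small defect, whereas a large committee that satisfies JR and is Pareto optimal has no subset of small defect.

\paragraph{Small committees.}
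The first step is a counting argument.

\begin{lemma}\label{lem:small}
Let $W$ be a committee of size $k$ in $E(g,w)$ that satisfies $\alpha$-JR, where $\alpha n/k\le 3w$. Then $D(W)\le 3k-6g+4$.
\end{lemma}

\begin{proof}
Any three blocs approve a common plain candidate and together contain $3w\ge\alpha n/k$ voters. Hence the number $z$ of blocs with utility $0$ is at most $2$. There are $6g$ blocs, and their utilities sum to $3k$. Thus,
\[
D(W)=\sum_a\bigl(u_a(W)-1\bigr)+2z\le 3k-6g+4.\qedhere
\]
\end{proof}

\paragraph{Large committees.}
In the second step, we will need to regroup blocs into plain candidates. The standard wrap-around argument does this.

\begin{lemma}\label{lem:wrap}
Let $p\ge0$ be an integer, and assign an integer $e_a\in\{0,\dots,p\}$ to each bloc $a$ such that $\sum_a e_a=3p$. Then there is a list of $p$ sets, each consisting of three blocs, in which every bloc $a$ occurs exactly $e_a$ times.
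\end{lemma}

\begin{proof}
The case $p=0$ is trivial. Otherwise, write down a sequence of length $3p$ in which each bloc $a$ fills $e_a$ consecutive positions. For $s\in[p]$, let the $s$th set consist of the entries in positions $s$, $s+p$, and $s+2p$. These entries are distinct because no bloc fills more than $p$ positions.
\end{proof}

\begin{lemma}\label{lem:large}
Let $W$ be a Pareto optimal committee in $E(g,w)$ in which every special voter approves a member. Then $D(X)\ge g-2$ for every $X\subseteq W$.
\end{lemma}

\begin{proof}
Suppose that some $X\subseteq W$ has $D(X)\le g-3$. Then there is a district $j$ with $D_j(X)=0$. Let $h$ be the number of marked candidates of district $j$ in $X$. By \eqref{eq:onemarked}, we have $h\le1$.

The two special voters of district $j$ approve only marked candidates of that district, and they have no approved candidate in common. So $W$ contains at least two marked candidates of district $j$, and one of them, say $c$, lies outside $X$. Let $T\in\mathcal T$ be its triple.

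Let $R\subseteq W$ consist of $c$, the $h$ marked candidates of district $j$ in $X$, and all plain candidates in $X$. We will replace $R$ by a better set of the same size.

Marked candidates of other districts are not approved in district $j$. Since $D_j(X)=0$, the utilities that the blocs of district $j$ derive from $R$ are therefore given by the vector $\one_{[6]}+\one_T$. They sum to $9$. For each bloc $a$ outside district $j$, let $e_a=u_a(R)$, and let $e_a=0$ for the blocs of district $j$. Since every candidate is approved by three blocs,
\[
\sum_a e_a=3p,\qquad\text{where } p=|R|-3.
\]

We claim that $e_a\le p$ for every bloc $a$. Suppose that $e_a\ge1$, and let $j'\ne j$ be the district of $a$. As $a$ does not approve $c$, we have $u_a(X)\ge e_a$ and hence $D_{j'}(X)\ge e_a-1$. The $g-2$ districts other than $j$ and $j'$ thus have total defect at most
\[
(g-3)-(e_a-1)=(g-2)-e_a.
\]
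So at least $e_a$ of them have defect $0$. By \eqref{eq:onemarked}, each such district has at least three blocs that approve a plain member of $X$, and so it contributes at least $3$ to the sum $\sum_b e_b=3p$. This gives $3p\ge 3e_a$, as claimed.

We now construct the replacement for $R$. By Lemma~\ref{lem:wrap}, we can give $p$ seats to plain parties so that each bloc $a$ receives utility exactly $e_a$ from them. We give the remaining three seats to marked parties of district $j$ with the triples $T_1,T_2,T_3$ from Lemma~\ref{lem:triples}(b). By \eqref{eq:exchange}, every bloc then has the same utility as before.

It remains to choose the special voter for each of these three seats. The set $R$ contains only $h+1\le2$ marked candidates, all of district $j$. We use $h+1$ of the three seats to restore the utilities of the special voters who approved them. At least one seat is left, and it gives a special voter an additional unit of utility. The resulting committee has size $|W|$ and Pareto dominates $W$, a contradiction.
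\end{proof}

\paragraph{Combining the two sizes.}
The two bounds contradict each other once there are ten districts.

\begin{theorem}\label{thm:main}
No committee monotone rule always selects Pareto optimal committees that satisfy JR. More precisely, in the party-approval profile $E(10,7)$, which has $440$ voters, no JR committee of size $21$ is contained in a Pareto optimal JR committee of size $440$.
\end{theorem}

\begin{proof}
Let $W_1$ be a JR committee of size $21$. Since $440/21\le 21=3w$, Lemma~\ref{lem:small} gives $D(W_1)\le 63-60+4=7$.

Let $W_2$ be a Pareto optimal JR committee of size $440$. At this size $n/k=1$, so JR requires that every voter approve a member of $W_2$. By Lemma~\ref{lem:large}, every subset of $W_2$ has defect at least $8$. Hence $W_1\not\subseteq W_2$.
\end{proof}

The theorem excludes the existence of a nested pair of committees, so it does not depend on how ties are handled. It applies equally to set-valued rules for which every winning committee extends to a winning committee of the next size, and to lotteries over rankings if the axioms are required ex post.

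\section{Approximate Representation and Monotonicity}\label{sec:approx}

With more districts, the gap between Lemmas~\ref{lem:small} and~\ref{lem:large} becomes linear in the committee size. This leaves room to relax both JR and monotonicity.

\begin{theorem}\label{thm:robust}
Let $1\le\alpha<7/6$. There are party-approval profiles with sizes $k_1<k_2$, where $k_1$ is arbitrarily large, such that the following holds. If $W_1$ and $W_2$ are $\alpha$-JR committees of sizes $k_1$ and $k_2$, and $W_2$ is Pareto optimal, then
\[
|W_1\setminus W_2|\ \ge\ \Bigl(\frac{7-6\alpha}{6\alpha}-o(1)\Bigr)\,k_1.
\]
In particular, no committee monotone and Pareto optimal rule satisfies $\alpha$-JR.
\end{theorem}

\begin{proof}
Take $E(g,g)$, so that $n=6g^2+2g$. Let $k_1=\lceil\alpha(2g+1)\rceil$ and $k_2=2n$. Then $\alpha n/k_1\le n/(2g+1)\le 3g$, and Lemma~\ref{lem:small} yields
\[
D(W_1)\le 3\alpha(2g+1)+3-6g+4\le 6(\alpha-1)g+11.
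\]
Since $\alpha n/k_2\le1$, every voter approves a member of $W_2$. Lemma~\ref{lem:large} therefore gives $D(W_1\cap W_2)\ge g-2$. Deleting one candidate from a set changes its defect by at most $3$. Hence,
\[
3\,|W_1\setminus W_2|\ \ge\ D(W_1\cap W_2)-D(W_1)\ \ge\ (7-6\alpha)g-13.
\]
As $k_1=2\alpha g+O(1)$, the claim follows by letting $g\to\infty$.
\end{proof}

For exact JR, almost a sixth of the smaller committee must thus be unseated, although the larger committee has many times as many seats.

Efficiency and monotonicity do allow some representation. In party-approval elections, a logarithmic relaxation of the quota suffices. The rule below uses only parties that receive positive weight in the Nash portioning \citep[see][]{ABM20}, and it chooses among them as in the greedy algorithm for set cover.

\begin{proposition}\label{prop:log}
For party-approval profiles, there is a committee monotone rule whose committee of size $k$ is Pareto optimal and satisfies $(1+4\ln(4k))$-JR, for every $k$.
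\end{proposition}

\begin{proof}
Let $y$ be a probability distribution over the parties that maximizes $\sum_i\ln x_i$, where $x_i$ is the total probability of the parties approved by voter $i$. All $x_i$ are positive. The first-order conditions state that every party $c$ satisfies
\begin{equation}\label{eq:nash}
\sum_{i\in N_c}\frac1{x_i}\le n,\qquad\text{with equality if }y_c>0.
\end{equation}
Hence a committee that uses only parties with $y_c>0$ maximizes $\sum_i u_i(W)/x_i$ among the committees of its size, and so it is Pareto optimal.

We fill the seats one at a time, in consecutive blocks of $b=1,2,4,\dots$ seats. During the block of length $b$, let $\lambda=\ln(4b)$, and let $U$ be the current set of voters who have utility $0$ and satisfy $x_i\ge\lambda/b$. Each seat goes to a party that has the most supporters in $U$ among the parties with $y_c>0$. Since
\[
\sum_c y_c\,|N_c\cap U|=\sum_{i\in U}x_i\ge\frac{\lambda}{b}\,|U|,
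\]
each seat multiplies $|U|$ by at most $e^{-\lambda/b}$. So $|U|\le ne^{-\lambda}=n/(4b)$ at the end of the block.

Now fix $k$, and let $b$ be the length of the last block completed within the first $k$ seats. Then $k/4<b\le k$. By \eqref{eq:nash}, every party has at most $\lambda n/b$ supporters with $x_i<\lambda/b$. Its number of supporters with utility $0$ is thus at most
\[
\frac{n}{4b}+\frac{\lambda n}{b}<\bigl(1+4\ln(4k)\bigr)\frac nk.\qedhere
\]
\end{proof}

\section{Extension to Weak Pareto Optimality and the Core}\label{sec:weak}

The improvement found in Lemma~\ref{lem:large} benefits only special voters. We now show that under a stronger proportionality axiom, monotonicity forces a loss that is shared by all voters and that grows linearly with the committee size. The construction is different, and it uses one type of candidate that is in limited supply.

Let $W$ be a committee of size $k$, and let $d\ge0$. For a positive integer $\ell$, a group $S\subseteq N$ is \emph{$\ell$-cohesive} if $|S|\ge\ell n/k$ and its members approve at least $\ell$ common candidates. We say that $W$
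\begin{itemize}
\item satisfies \emph{EJR up to $d$} if, for every $\ell$, every $\ell$-cohesive group has a member $i$ with $u_i(W)\ge\ell-d$;
\item is \emph{weakly Pareto optimal up to $d$} if no committee $W'$ of size $k$ satisfies $u_i(W')>u_i(W)+d$ for all $i\in N$.
\end{itemize}
For $d=0$, these are EJR \citep{ABC17} and weak Pareto optimality.

\begin{theorem}\label{thm:weak}
For every integer $d\ge0$, there is a profile with $400$ voters with the following property. Let $W_1$ and $W_2$ be committees of sizes $k_1=6000(d+1)$ and $k_2=1000k_1$ that satisfy EJR up to $d$. If $W_1\subseteq W_2$, then $W_2$ is not weakly Pareto optimal up to $d$.
\end{theorem}

Let $t=15(d+1)$, so that $k_1=400t$ and $d\le t$. The voters form a majority $Q$ of size $300$ and two minorities $P_1$ and $P_2$ of size $50$ each. The candidates are as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
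Type & Supporters & Number of candidates\\
\midrule
broad & $Q$ & $300t$\\
minority & $P_1\cup P_2$ & $k_2$\\
triple & three voters of $Q$ & $k_2$ for each choice of supporters\\
mixed & two voters of $Q$, and one of $P_1,P_2$ & $k_2$ for each choice of supporters\\
\bottomrule
\end{tabular}
\end{center}
While broad candidates are available, mixed candidates are of little use to the majority, so the minorities have to be served by minority candidates. Once the broad candidates run out, the majority has to be served by triples, and then mixed candidates become the cheaper way to serve the minorities.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\emph{The smaller committee contains at least $22t$ minority candidates.}
Let $W_1$ contain $x$ minority candidates, and $r$ candidates that are triple or mixed. It then contains $400t-x-r$ broad candidates.

Any $j$ voters of $Q$ are $jt$-cohesive at size $k_1$. Applying EJR up to $d$ to the $j$ least satisfied voters of $Q$ shows that the $j$th smallest utility in $Q$ is at least $(j-1)t$. Summing over $j=271,\dots,300$, we obtain
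\[
8535t\le 30(400t-x-r)+3r,\qquad\text{that is,}\qquad 10x+9r\le1155t.
\]
Each minority is $50t$-cohesive, and their union is $100t$-cohesive. Voters in the same minority have equal utility. So both minorities have utility at least $49t$, and one of them has utility at least $99t$. It follows that $2x+r\ge148t$. Combining the two inequalities gives
\[
8x=9(2x+r)-(10x+9r)\ge 1332t-1155t=177t,
\]
and hence $x\ge22t$.

\emph{The larger committee contains at least $28t$ triple candidates.}
Let $W_2$ contain $y$ triple candidates and $z$ mixed candidates. Any three voters of $Q$ are $3000t$-cohesive at size $k_2$. So at least $298$ voters of $Q$ have utility at least $2999t$. Each of them obtains at most $300t$ from broad candidates. Therefore,
\[
3y+2z\ge 298\cdot2699t=804302t.
\]
Since $2(y+z)\le 2k_2=800000t$, we get $y\ge4302t\ge 28t$.

\emph{These candidates can be traded for a gain to all voters.}
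Suppose that $W_1\subseteq W_2$. Remove $21t$ minority candidates and $28t$ triple candidates from $W_2$.

Any two triples of voters can be written as $\{a,b,c\}$ and $\{a',b',c'\}$ with $c\ne c'$. The three pairs $\{a,b\}$, $\{a',b'\}$, and $\{c,c'\}$ then contain each voter as often as the two triples do. In this way, turn the removed triples into $42t$ pairs. Add a mixed candidate for each pair, using $P_1$ for half of the pairs and $P_2$ for the other half. Every voter now has the same utility as under $W_2$, and $7t=105(d+1)$ seats are vacant.

Partition $Q$ into $100$ triples. Add $d+1$ triple candidates for each of them, add $d+1$ minority candidates, and fill the remaining seats arbitrarily. All additions are possible because the types we use have $k_2$ copies. Every voter gains at least $d+1$.
\end{proof}

For $\gamma\ge1$ and $e\ge0$, say that a committee $W$ of size $k$ is in the \emph{$(\gamma,e)$-core} if there are no non-empty $S\subseteq N$ and $T\subseteq C$ such that
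\[
|S|\ge\gamma\,|T|\,\frac nk\qquad\text{and}\qquad u_i(T)>\gamma\,u_i(W)+e\quad\text{for all }i\in S.
\]
This relaxes the size of the coalition and its gain at the same time. The $(1,0)$-core is the core, which is non-empty at every size \citep{BGP26}.

\begin{corollary}\label{cor:core}
There is a constant $\gamma>1$ such that, for every $e\ge0$, no committee monotone rule always selects a committee in the $(\gamma,e)$-core.
\end{corollary}

\begin{proof}
Let $\gamma=1+10^{-8}$. In Theorem~\ref{thm:weak}, we have $2(\gamma-1)k_2=0.12(d+1)$. So we can choose $d$ large enough that $2(\gamma-1)k_2+e+1\le d$. It suffices to show that every committee $W$ of size $k\le k_2$ in the $(\gamma,e)$-core satisfies EJR up to $d$ and is weakly Pareto optimal up to $d$.

A violation of either property provides a non-empty group $S$ and a set $T$ with $|S|\ge|T|n/k$ and $u_i(T)>u_i(W)+d$ for all $i\in S$. In particular, $|T|\le k$. Choose $T'\subseteq T$ of size $\lfloor|T|/\gamma\rfloor$. Then $|S|\ge\gamma|T'|n/k$ and $|T\setminus T'|\le(\gamma-1)k+1$. Since $u_i(W)\le k$, every $i\in S$ satisfies
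\[
u_i(T')>u_i(W)+(\gamma-1)k+e\ge\gamma\,u_i(W)+e.
\]
Thus, $W$ is not in the $(\gamma,e)$-core.
\end{proof}

We have not tried to optimize the constant $\gamma$.

\section{Discussion}

When the number of seats is fixed, representation and efficiency can be achieved together in a very strong form. When one ranking has to serve for all numbers of seats, even JR conflicts with Pareto optimality. The familiar pattern in Table~\ref{tab:rules} is therefore unavoidable.

\begin{table}[ht]
\centering
\caption{Each pair of axioms is satisfiable. By Theorem~\ref{thm:main}, no rule satisfies all three.}
\label{tab:rules}
\begin{tabular}{@{}lccc@{}}
\toprule
Rule & JR & Pareto optimal & Committee monotone\\
\midrule
Approval Voting & $\times$ & $\checkmark$ & $\checkmark$\\
Sequential Phragm\'en & $\checkmark$ & $\times$ & $\checkmark$\\
Proportional Approval Voting & $\checkmark$ & $\checkmark$ & $\times$\\
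Harmonic entropy rule & $\checkmark$ & $\checkmark$ & $\times$\\
\bottomrule
\end{tabular}
\end{table}

Several questions remain. For party-approval elections, the smallest quota relaxation that is compatible with Pareto optimality and monotonicity lies between $7/6$ and $O(\log k)$, and we do not know whether it is constant. We also do not know whether a committee monotone rule can combine JR with \emph{weak} Pareto optimality, which is the one combination left between Theorems~\ref{thm:main} and~\ref{thm:weak}.

Finally, the compatibility of EJR with committee monotonicity is still open. Theorem~\ref{thm:weak} restricts what a positive solution can look like. No such rule can maximize, separately at each size, an objective that increases whenever all utilities increase, however that objective is tailored to the profile.

\end{document}
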